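\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{\unskip}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

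\title[Semicontinuity of log canonical thresholds]{The $\fm$-adic semicontinuity of log canonical thresholds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study how the log canonical threshold of an ideal of $k[[x_1,\ldots,x_n]]$ responds to perturbations of high order, when $k$ has characteristic $p>0$. We prove, for every $n$ and every $p$, the effective semicontinuity theorem that Koll\'ar and de Fernex, Ein and Musta\c t\u a established in characteristic zero. If the threshold is computed by a divisor centered at the origin, then it is not altered by terms of higher order along that divisor. The proof uses neither resolution of singularities nor vanishing theorems. It rests on an inequality obtained by letting two jets collide.

For $n=4$, where resolution is not known, we show that the threshold of an arbitrary ideal cannot decrease under perturbations of sufficiently high order. It follows that the thresholds of the ideals of $\mathbb{F}_q[[x_1,x_2,x_3,x_4]]$ satisfy the ascending chain condition, for every finite field $\mathbb{F}_q$.
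\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $k$ be an algebraically closed field, set $R=k[[x_1,\ldots,x_n]]$, and let $\fm\subset R$ be the maximal ideal. By a \emph{divisor} we mean a prime divisor $E$ over $\Aff^n_k$ whose center is the origin. It defines a valuation $\ord_E$ of $R$. We write $E(\fa)$ for the order of an ideal $\fa\subset R$ along $E$, and $A(E)$ for the log discrepancy of $E$. The \emph{log canonical threshold} of a nonzero ideal $\fa\subseteq\fm$ is
\begin{equation}\label{def_lct}
\lct(\fa):=\inf_E\frac{A(E)}{E(\fa)},
\end{equation}
and $E$ is said to \emph{compute} it if the infimum is attained at $E$. We ask what happens to this number when the generators of $\fa$ are modified by terms of high order. In characteristic zero the answer is given by the following theorem (\cite{Kol}, \cite[Theorem 1.4]{dFEM}).

\begin{theorem}\label{char_zero}
Assume that $k$ has characteristic zero and that the divisor $E$ computes $\lct(\fa)$. Set $\fq:=\{f\in R:\ord_E(f)>E(\fa)\}$. If $\fb$ is an ideal such that $\fb+\fq=\fa+\fq$, then $\lct(\fb)=\lct(\fa)$.
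\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item One inequality is immediate, since $E(\fb)=E(\fa)$. The content of the theorem is that the perturbation does not create a worse divisor somewhere else.
\item Theorem \ref{char_zero} is the main ingredient in the proof of Shokurov's ACC conjecture for smooth varieties \cite{dFEM}. The conjecture asserts that, in a fixed dimension, there is no strictly increasing infinite sequence of thresholds.
\item The proof in \cite{Kol} uses the minimal model program. The one in \cite{dFEM} uses a log resolution and the connectedness theorem, which comes from Kawamata--Viehweg vanishing. In characteristic $p>0$ this vanishing fails, and log resolutions are not known to exist in general once $n\geq4$.
\end{enumerate}
\end{remark}

When no divisor centered at the origin computes the threshold, we cannot expect it to remain constant.

\begin{example}
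Let $\fa=(x_1^2)\subset k[[x_1,x_2]]$, so that $\lct(\fa)=1/2$. For odd $N\geq3$, the ideal $\fb=(x_1^2+x_2^N)$ agrees with $\fa$ modulo $\fm^N$, and $\lct(\fb)=1/2+1/N$.
\end{example}

Here the threshold goes up. For the ascending chain condition, what matters is that it cannot go down, not even slightly. The familiar estimate $|\lct(\fa)-\lct(\fb)|\leq n/N$, valid when $\fa+\fm^N=\fb+\fm^N$, does not give this.

\subsection{Content of the Paper}

All ideals called $\fa$, $\fb$ or $\fq$ are nonzero and included in $\fm$. Our first result removes the hypothesis on the characteristic from Theorem \ref{char_zero}. Part (2) is a variant that does not presuppose that the infimum in (\ref{def_lct}) is attained.

\begin{theorem}\label{main_1}
For $k$ of any characteristic, and for any $n$, the following holds.
\begin{enumerate}[(1)]
\item Assume that the divisor $E$ computes $\lct(\fa)$, and set $\fq:=\{f\in R:\ord_E(f)>E(\fa)\}$. If $\fb+\fq=\fa+\fq$, then $\lct(\fb)=\lct(\fa)$.
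\item Assume that $\lct(\fa+\fm^N)=\lct(\fa)$ for some $N\geq 1$. If $\fb+\fm^{N+1}=\fa+\fm^{N+1}$, then $\lct(\fb)=\lct(\fa)$.
\end{enumerate}
\end{theorem}

Both parts follow from one inequality, which involves two arbitrary ideals and an arbitrary divisor.

\begin{theorem}\label{main_inequality}
For $k$ of any characteristic, and for any divisor $E$ such that $E(\fq)>E(\fb)$,
\[
\lct(\fb+\fq)\cdot E(\fq)\;\leq\;A(E)+\lct(\fb)\cdot\bigl(E(\fq)-E(\fb)\bigr).
\]
\end{theorem}

Applied to a general ideal $\fa$, this inequality shows that a perturbation of order $N$ lowers the threshold by at most $o(1/N)$; see Proposition \ref{lower_bound}. In dimension four we can eliminate the error term.

\begin{theorem}\label{main_2}
Assume that $k$ has characteristic $p>0$ and that $n\leq4$. For every ideal $\fa$ there exists $N$ such that
\[
\fb+\fm^N=\fa+\fm^N\quad\Longrightarrow\quad\lct(\fb)\geq\lct(\fa).
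\]
\end{theorem}

\begin{theorem}\label{main_3}
Assume that $k$ has characteristic $p>0$ and that $n\leq4$. Fix a finite subset $S\subset k$, for instance a finite subfield. Then the thresholds of the ideals of $R$ that are generated by power series with coefficients in $S$ satisfy the ascending chain condition.
\end{theorem}

There is no restriction on $p$, on the degrees of the generators, or on the singularities. We stress, however, that Theorem \ref{main_3} is only part of the ACC conjecture in characteristic $p$. We do not prove it for an infinite set of coefficients, nor for $n\geq5$. The bound $n\leq4$ is used only in Lemma \ref{monomialization}, which requires resolution of singularities in dimension $n-1$.

\subsection{On the Organization of the Paper}

In Section \ref{Section_jets} we recall the relation between divisors and contact loci, and we prove Theorem \ref{main_inequality}. In Section \ref{Section_any_dim} we deduce Theorem \ref{main_1}, and we reduce Theorem \ref{main_2} to a statement about the divisors $E$ for which $E(\fa)/E(\fm)$ is large. These divisors are studied in Section \ref{Section_four}, where Theorems \ref{main_2} and \ref{main_3} are proved.

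\subsection{Historical Remarks}

The description of thresholds through jets is due to Musta\c t\u a \cite{Mus} and to Ein, Lazarsfeld and Musta\c t\u a \cite{ELM}. Zhu \cite{Zhu} proved it in positive characteristic without resolution. The passage from $\fm$-adic limits of ideals to the ascending chain condition comes from \cite{dFM} and \cite{Kol}. In characteristic zero, the conjecture was proved for arbitrary pairs in \cite{HMX}. For $F$-pure thresholds, which in general differ from log canonical thresholds, the ascending chain condition on a fixed regular germ was proved by Sato \cite{Sato}. A proof of resolution for $p$ large with respect to the dimension is sketched in \cite{Report}; we make no use of it.

Spaces of jets at several points that are allowed to collide are familiar from the theory of factorization spaces \cite{BD}. The subadditivity that we extract from them is close in spirit to the convexity of thresholds proved by Xu and Zhuang \cite{XZ} in characteristic zero by means of multiplier ideals. The proof of Lemma \ref{monomialization} follows the method by which Novacoski and Spivakovsky \cite{NS} reduce local uniformization to valuations of rank one.

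\section{Contact Loci and the Collision of Jets}\label{Section_jets}

In this section and the next one, the characteristic of $k$ is arbitrary.

\subsection{Contact Loci}

\begin{parrafo}\label{contact_loci}
For $M\geq1$, let $J_M$ be the affine space of $n$-tuples $\gamma=\gamma(\tau)$ of polynomials of degree $<M$. We regard it as the space of morphisms $\Spec k[\tau]/(\tau^M)\to\Aff^n_k$. For an ideal $\fc\subset k[x_1,\ldots,x_n]$ and $1\leq\mu\leq M$, we consider the closed subset
\[
\Cont^{\mu}(\fc):=\{\gamma\in J_M:\ \tau^{\mu}\text{ divides }f(\gamma)\text{ for all }f\in\fc\}.
\]
The codimension of such a set, or of a finite intersection of them, does not depend on $M$. Here the codimension of a closed set is the least codimension of its irreducible components.

An $\fm$-primary ideal of $R$ is generated by polynomials, and we identify it with the corresponding polynomial ideal supported at the origin. We use the following two results of \cite[Theorems A and B]{Zhu}, which hold in every characteristic.
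\begin{enumerate}[(a)]
\item For a divisor $E$ and an integer $r\geq1$, there is an irreducible closed cylinder of codimension $rA(E)$ in the space of arcs of $\Aff^n_k$ whose associated valuation is $r\ord_E$. In particular, for $\fm$-primary ideals $\fc_1,\ldots,\fc_l$,
\[
\codim\bigcap_i\Cont^{rE(\fc_i)}(\fc_i)\leq rA(E).
\]
\item For an $\fm$-primary ideal $\fc$ and any $\mu\geq1$, we have $\codim\Cont^{\mu}(\fc)\geq\mu\cdot\lct(\fc)$.
\end{enumerate}
\end{parrafo}

\begin{parrafo}\label{basic_properties}
Two properties of the threshold are clear from (\ref{def_lct}). If $\fa\subseteq\fb$, then $\lct(\fa)\leq\lct(\fb)$. Also, since $E(\fa+\fm^N)=E(\fa)$ for a fixed $E$ and large $N$,
\begin{equation}\label{limit}
\lct(\fa)=\lim_{N\to\infty}\lct(\fa+\fm^N).
\end{equation}
This is the usual definition of the threshold of an ideal of formal power series \cite{dFM}. We also recall that $\lct(\fm^N)=n/N$.
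\end{parrafo}

\subsection{The Collision Lemma}

If we intersect two contact loci, their codimensions add up at worst, but we only obtain the larger of the two orders of contact. The next lemma shows that the sum of the orders can be obtained at the same cost.

\begin{lemma}\label{collision}
Let $\fb$ and $\fq$ be $\fm$-primary ideals, let $\mu_1,\mu_2\geq1$, and set $\mu=\mu_1+\mu_2$. Then
\[
\codim\Cont^{\mu}(\fb+\fq)\leq\codim\bigl(\Cont^{\mu_1}(\fb)\cap\Cont^{\mu}(\fq)\bigr)+\codim\Cont^{\mu_2}(\fb).
\]
\end{lemma}

\begin{proof}
Fix $M\geq\mu$. Let $Z_1,Z_2\subset J_M$ be irreducible components of maximal dimension of $\Cont^{\mu_1}(\fb)\cap\Cont^{\mu}(\fq)$ and of $\Cont^{\mu_2}(\fb)$, respectively. These contact loci are stable under the action $\gamma(\tau)\mapsto\gamma(\lambda\tau)$ of the connected group $\mathbb{G}_m$, and hence so are $Z_1$ and $Z_2$. Their elements satisfy $\gamma(0)=0$, because $\fb$ is supported at the origin. Letting $\lambda$ tend to $0$, we see that the zero jet lies in both $Z_1$ and $Z_2$.

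For $u\in k\setminus\{0\}$, the Chinese remainder theorem gives a linear isomorphism
\[
\phi_u:J_{2M}\to J_M\times J_M,\qquad \gamma\mapsto\bigl(\gamma(\tau)\bmod\tau^M,\ \gamma(u+\tau)\bmod\tau^M\bigr),
\]
which depends algebraically on $u$. Hence
\[
W^{\circ}:=\{(u,\gamma)\in\mathbb{G}_m\times J_{2M}:\ \phi_u(\gamma)\in Z_1\times Z_2\}
\]
is isomorphic to $\mathbb{G}_m\times Z_1\times Z_2$. Let $W$ be its closure in $\Aff^1\times J_{2M}$. It is irreducible, and it contains $\Aff^1\times\{0\}$. Its fiber $W_0$ over $u=0$ is therefore nonempty, of dimension $\dim Z_1+\dim Z_2$. In other words,
\[
\codim(W_0,J_{2M})=\codim(Z_1,J_M)+\codim(Z_2,J_M).
\]

Let $f\in\fb$ and $g\in\fq$ be polynomials. For $(u,\gamma)\in W^{\circ}$, the polynomial $f(\gamma(\tau))$ is divisible by $\tau^{\mu_1}(\tau-u)^{\mu_2}$, and $g(\gamma(\tau))$ is divisible by $\tau^{\mu}$. Divisibility by a monic polynomial is expressed by the vanishing of a remainder, so these are closed conditions on $(u,\gamma)$. They therefore hold on $W$. For $u=0$ they say that $W_0\subseteq\Cont^{\mu}(\fb+\fq)$, and the lemma follows.
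\end{proof}

\begin{proof}[Proof of Theorem \ref{main_inequality}]
Let $F$ be any divisor. It suffices to prove that
\begin{equation}\label{with_F}
\lct(\fb+\fq)\cdot E(\fq)\leq A(E)+\frac{A(F)}{F(\fb)}\bigl(E(\fq)-E(\fb)\bigr),
\end{equation}
and then to take the infimum over $F$. If we add a large power of $\fm$ to $\fb$ and to $\fq$, the numbers $E(\fb)$, $E(\fq)$ and $F(\fb)$ are unchanged, and $\lct(\fb+\fq)$ does not decrease. So we may assume that both ideals are $\fm$-primary.

Set $r:=F(\fb)$ and $s:=E(\fq)-E(\fb)$, which are positive integers, and
\[
\mu_1:=rE(\fb),\qquad\mu_2:=sF(\fb),\qquad\mu:=\mu_1+\mu_2=rE(\fq).
\]
We apply \ref{contact_loci}(b), then Lemma \ref{collision}, and then \ref{contact_loci}(a) for both $E$ and $F$. This gives
\[
rE(\fq)\cdot\lct(\fb+\fq)\leq\codim\Cont^{\mu}(\fb+\fq)\leq rA(E)+sA(F).
\]
Dividing by $r$, we obtain (\ref{with_F}).
\end{proof}

\section{Semicontinuity in Arbitrary Dimension}\label{Section_any_dim}

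We first rewrite Theorem \ref{main_inequality} as a lower bound for the threshold of a perturbed ideal.

\begin{corollary}\label{perturbation}
Set $c:=\lct(\fa)$. Assume that $\fb+\fq=\fa+\fq$ and that $\lct(\fa+\fq)\geq c+\theta$ for some $\theta\geq0$. Then, for every divisor $E$ with $E(\fq)>E(\fa)$, we have $E(\fb)=E(\fa)$ and
\[
\lct(\fb)\geq c-\frac{A(E)-cE(\fa)-\theta E(\fq)}{E(\fq)-E(\fa)}.
\]
\end{corollary}

\begin{proof}
We have $\min\{E(\fb),E(\fq)\}=E(\fa+\fq)=E(\fa)<E(\fq)$, whence $E(\fb)=E(\fa)$. Theorem \ref{main_inequality} now gives
\[
(c+\theta)E(\fq)\leq A(E)+\lct(\fb)\bigl(E(\fq)-E(\fa)\bigr),
\]
which is the stated inequality.
\end{proof}

Note that we can always take $\theta=0$.

\begin{proof}[Proof of Theorem \ref{main_1}]
Set $c:=\lct(\fa)$.

(1) We have $E(\fq)>E(\fa)$ and $A(E)=cE(\fa)$. Corollary \ref{perturbation} with $\theta=0$ gives $\lct(\fb)\geq c$. It also gives $E(\fb)=E(\fa)$, so that $\lct(\fb)\leq A(E)/E(\fb)=c$.

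(2) On the one hand, $\lct(\fb)\leq\lct(\fb+\fm^N)=\lct(\fa+\fm^N)=c$. On the other hand, note that $c\geq n/N>0$, and fix $0<\varepsilon<c/N$. Since $\lct(\fa+\fm^N)=c$, there is a divisor $E$ such that
\[
cE(\fa)\leq A(E)\leq(c+\varepsilon)\min\{E(\fa),NE(\fm)\}.
\]
It follows that
\[
A(E)-cE(\fa)\leq\varepsilon NE(\fm)\quad\text{and}\quad(N+1)E(\fm)-E(\fa)\geq(1-\varepsilon N/c)E(\fm)>0.
\]
Corollary \ref{perturbation}, with $\fq=\fm^{N+1}$ and $\theta=0$, gives $\lct(\fb)\geq c-\varepsilon N/(1-\varepsilon N/c)$. Now let $\varepsilon$ tend to $0$.
\end{proof}

\begin{parrafo}\label{slopes}
\emph{Slopes.} Fix an ideal $\fa$, and set $c:=\lct(\fa)$. To a divisor $E$ we attach the two numbers
\[
\sigma(E):=\frac{E(\fa)}{E(\fm)}\quad\text{and}\quad\nu(E):=\frac{A(E)-cE(\fa)}{E(\fm)}\geq0.
\]
We call $\sigma(E)$ the \emph{slope} of $E$. For a real number $s$, we set
\[
t_s:=\inf\{\nu(E):\sigma(E)\leq s\}\quad\text{and}\quad t:=\inf_E\nu(E).
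\]
The number $t_s$ is finite for large $s$, and it decreases to $t$ as $s\to\infty$.
\end{parrafo}

\begin{proposition}\label{lower_bound}
Within the setting of \ref{slopes}, let $N>s$ be an integer, and assume that $\fb+\fm^N=\fa+\fm^N$. Then
\[
\lct(\fb)\geq\lct(\fa)-\frac{t_s-t}{N-s}.
\]
In particular, taking $s=N/2$, we have $\lct(\fb)\geq\lct(\fa)-o(1/N)$ uniformly in $\fb$.
\end{proposition}

\begin{proof}
For every divisor $F$,
\[
A(F)\geq cF(\fa)+tF(\fm)\geq(c+t/N)\,F(\fa+\fm^N).
\]
So Corollary \ref{perturbation} applies with $\fq=\fm^N$ and $\theta=t/N$. For a divisor $E$ with $\sigma(E)\leq s$, it gives
\[
\lct(\fb)\geq c-\frac{\nu(E)-t}{N-\sigma(E)}\geq c-\frac{\nu(E)-t}{N-s}.
\]
The proposition follows by letting $\nu(E)$ approach $t_s$.
\end{proof}

Thus Theorem \ref{main_2} will follow once we know that $t_s=t$ for some $s$.

\section{Divisors of Large Slope in Dimension Four}\label{Section_four}

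In this section $k$ has characteristic $p>0$ and $n\leq4$. We denote by $K$ the fraction field of $R$. Divisors of large slope accumulate at valuations of rank at least two. Such a valuation is composed of two others, each of which lives in dimension at most three, so it can be treated with the known resolution theorems.

\subsection{Differential Forms and Resolution}

\begin{parrafo}\label{forms}
A \emph{local model} is a localization at a prime of a finitely generated $R$-subalgebra of $K$. Local models are excellent and $F$-finite, and those with residue field $k$ that dominate $R$ have dimension $n$. If a local model $B$ is regular, then the module $\Omega_B$ of absolute differentials is free of rank $n$. If in addition $B$ dominates $R$ and has residue field $k$, then a regular system of parameters $z_1,\ldots,z_n$ is a $p$-basis of $B$, and $dz_1,\ldots,dz_n$ is a basis of $\Omega_B$; see \cite[Proposition 3.8]{SV}. We set
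\[
\omega:=dx_1\wedge\cdots\wedge dx_n.
\]
For a regular local model $B$, we denote by $h_B\in B$ the coefficient of $\omega$ with respect to a generator of $\bigwedge^n\Omega_B$. It is well defined up to a unit. Under the blowup of a regular center of codimension $l$, it gets multiplied by the $(l-1)$-th power of the equation of the exceptional divisor.

A prime divisor over $\Spec R$ with center $\fm$ is reached by blowing up its successive centers finitely many times \cite[Lemma 2.45]{KM}. All these centers lie over the closed point, so the blowups are obtained by base change from blowups of $\Aff^n_k$. Hence these prime divisors are exactly the divisors of the Introduction. If $\mathcal{O}_E\subset K$ is the valuation ring of a divisor $E$, then $A(E)=1+\ord_E(h_{\mathcal{O}_E})$.
\end{parrafo}

\begin{parrafo}\label{resolution}
We use the following two theorems.
\begin{enumerate}[(a)]
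\item A reduced, separated, excellent Noetherian scheme of dimension at most three admits a proper birational morphism from a regular scheme \cite[Theorem 1.1]{CP}.
\item Let $f$ be a nonzero element of an excellent regular local ring of dimension at most three. There is a finite sequence of blowups along regular centers lying over $\{f=0\}$, after which the total transform of $\{f=0\}$ is supported on a simple normal crossings divisor \cite[Theorem 1.4 and Corollary 1.5]{CJS}.
\end{enumerate}
\end{parrafo}

\subsection{Monomialization along Composite Valuations}

\begin{lemma}\label{monomialization}
Let $V$ be a valuation ring of $K$ that dominates $R$ and has residue field $k$. Assume that $V$ has a nonzero prime ideal $\fp$ such that $\fp\cap R\neq\fm$. Given nonzero elements $f_1,\ldots,f_r\in R$, there is a regular local model $B$ dominated by $V$, with a regular system of parameters in which each of $f_1,\ldots,f_r,h_B$ is a monomial times a unit.
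\end{lemma}

\begin{proof}
For a local model $B$ dominated by $V$, we write $Q:=\fp\cap B$ and $\bar B:=B/Q\subseteq V/\fp$. The ideal $Q$ is nonzero because $B$ has fraction field $K$, and it is not maximal because $Q\cap R\neq\fm$. Hence both $B_Q$ and $\bar B$ have dimension at most three. We will modify $B$ several times. \emph{Adjoining} some elements of $V$ to $B$ will always include localizing at the center of $V$.

\emph{Step 1.} Set $P:=\fp\cap R$, and apply \ref{resolution}(b) to $f_1\cdots f_r\in R_P$. The resulting morphism is the blowup of an ideal of $R_P$, which is extended from an ideal of $R$. Blow up the latter, and let $B$ be the local ring at the center of $V$. Then $O:=B_Q$ is regular. It has a regular system of parameters $z_1,\ldots,z_e\in Q$ in which $f_1,\ldots,f_r$ and $h_O$ are monomials times units. (The divisor of $h_O$ is supported on the exceptional locus.) The following steps do not change $O$, and they only multiply the $z_j$ by units of $O$.

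\emph{Step 2.} We make $\bar B$ regular. By \ref{resolution}(a), there are $b\in B\setminus Q$ and $b_1,\ldots,b_l\in B$ such that the classes $\bar b_i/\bar b$ lie in $V/\fp$ and the local ring of $\bar B[\bar b_1/\bar b,\ldots,\bar b_l/\bar b]$ at the center of $V/\fp$ is regular. The elements $b_i/b$ lie in $V_{\fp}$ and their classes lie in $V/\fp$, so they lie in $V$. After we adjoin them to $B$, the ring $\bar B$ is regular.

\emph{Step 3.} We make $B$ regular. Choose $d\in B\setminus Q$ such that $dQ\subseteq(z_1,\ldots,z_e)$. The elements $z_j':=z_j/d$ lie in $\fp$. The ring $B[z']/(z')$ is a quotient of $\bar B$, and it maps to $V/\fp$, into which $\bar B$ injects. Therefore it equals $\bar B$. We adjoin the $z_j'$ and rename them $z_j$. Then $\bar B$ is unchanged and $Q=(z_1,\ldots,z_e)$. As $Q$ has height $e$ and $\bar B$ is regular, $B$ is regular.

\emph{Step 4.} The $z_j$ are prime elements of the factorial ring $B$. So each of $f_1,\ldots,f_r,h_B$ has the form $z^{\alpha}u$ with $u\in B\setminus Q$. Apply \ref{resolution}(b) to the product of the classes $\bar u\in\bar B$, and follow the center of $V/\fp$ through the blowups.

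Each of these local blowups lifts to $B$. Indeed, suppose that its center is defined by part $\bar y_1,\ldots,\bar y_l$ of a regular system of parameters of $\bar B$, with $\bar y_i/\bar y_1\in V/\fp$ for all $i$. Choose lifts $y_i\in B$, and adjoin all the $z_j/y_1$ and $y_i/y_1$. This is a local blowup of $B$ along the regular center $(z,y_1,\ldots,y_l)$. The new ring is regular, the new prime $Q$ is generated by the $z_j/y_1$, and the new quotient $\bar B$ is the given local blowup of the old one. Each factor $u$, including that of $h_B$, gets multiplied by a power of $y_1$.

The exceptional equations $\bar y_1$ vanish only over the hypersurface that is being resolved. So at the end of the sequence there is a regular system of parameters $(z,y)$ of $B$, with $Q=(z)$, such that every $\bar u$ is a monomial in $\bar y$ times a unit.

\emph{Step 5.} We can now write each factor $u$ as
\[
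u=\epsilon\,y^{\beta}+\textstyle\sum_jc_jz_j,\qquad\epsilon\in B^{\times},\ c_j\in B.
\]
Let $y^{\gamma}$ be a monomial divisible by all the $y^{\beta}$ that occur, and adjoin the elements $z_j':=z_j/y^{\gamma}\in\fp$. The maximal ideal of the new ring is generated by the $n$ elements $(z',y)$, so this ring is regular. In it, $u$ is $y^{\beta}$ times a unit, and $z^{\alpha}$ is a monomial in $(z',y)$. Finally, $dz\wedge dy=y^{e\gamma}\,dz'\wedge dy$, so the coefficient of $\omega$ is also a monomial times a unit.
\end{proof}

\subsection{Proof of the Main Results}

\begin{proposition}\label{bounded_slope}
Within the setting of \ref{slopes}, there exists $s$ such that $t_s=t$.
\end{proposition}

\begin{proof}
Let $f_1,\ldots,f_r$ be a list of nonzero elements that consists of $x_1,\ldots,x_n$ and a set of generators of $\fa$. By a \emph{chart} we mean the following data:
\begin{itemize}
\item a regular local model $B$ that dominates $R$ and has residue field $k$, with a regular system of parameters $z_1,\ldots,z_n$;
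\item expressions
\[
f_i=\epsilon_iz^{\alpha_i},\qquad\omega=\epsilon_0\,z^{\kappa}\,\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_n}{z_n},\qquad\text{with }\epsilon_0,\ldots,\epsilon_r\in B^{\times}.
\]
\end{itemize}
A valuation ring of $K$ containing $R$ is said to \emph{lie on} the chart if it contains the finitely many elements $z_j$ and $\epsilon_i^{\pm1}$.

We first show that finitely many charts account for all divisors of large slope. The set of valuation rings of $K$ containing $R$ is compact for the constructible topology, in which the conditions $g\in V$, for $g\in K$, are open and closed. For an integer $s\geq1$, let $\mathcal{Z}_s$ be the set of those $V$ that dominate $R$ and satisfy $\fa V\subseteq\fm^sV$. This set is closed. Indeed, the first condition says that $x_i^{-1}\notin V$ for all $i$. The second says that, for some $i$, the quotients by $x_i^s$ of the generators of $\fa$ all lie in $V$.

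Let $V\in\bigcap_s\mathcal{Z}_s$. Composing with a valuation of the residue field of $V$, we find a valuation ring $V'\subseteq V$ that dominates $R$ and has residue field $k$. The maximal ideal of $V$ is included in $V'$, so the inclusion $\fa V\subseteq\fm^{s+1}V$ implies $\fa\subseteq\fm^sV'$. Hence $\fp:=\bigcap_s\fm^sV'$ is a prime ideal of $V'$ that contains $\fa$ and does not contain $\fm$. By Lemma \ref{monomialization}, $V'$ lies on some chart, and then so does $V$. Lying on a given chart is an open condition. By compactness, there are an integer $s_1$ and finitely many charts such that every element of $\mathcal{Z}_{s_1}$ lies on one of them. In particular, this applies to $\mathcal{O}_E$ whenever $\sigma(E)\geq s_1$.

Fix one of these charts. For $w\in\mathbb{R}_{\geq0}^n$, let $v_w$ be the monomial valuation of $B$ with $v_w(z_j)=w_j$, and set
\[
\ell(w):=\langle\kappa,w\rangle-c\,v_w(\fa),\qquad m(w):=v_w(\fm).
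\]
These functions are continuous and homogeneous. There is a subdivision of $\mathbb{R}_{\geq0}^n$ into finitely many rational cones on each of which both are linear.

If $w$ is a primitive integral vector with $m(w)>0$, then $v_w$ is the valuation of a divisor $E_w$. This divisor is obtained by toric blowups in the coordinates $z$, so $A(E_w)=\langle\kappa,w\rangle$. Therefore
\[
\ell(w)/m(w)=\nu(E_w)\geq0.
\]
Since $m$ is positive in the interior of the orthant, it follows by continuity that $\ell\geq0$ on the whole orthant.

Now let $E$ be a divisor such that $\mathcal{O}_E$ lies on the chart, and set $w:=(\ord_Ez_j)_j$. Then $E(\fa)=v_w(\fa)$ and $E(\fm)=m(w)$. The form $\bigwedge_jdz_j/z_j$ has at most a simple pole along $E$, whence $A(E)\geq\langle\kappa,w\rangle$. So $\nu(E)\geq\ell(w)/m(w)$.

Write $w=\sum\lambda_iw^i$ with $\lambda_i\geq0$, where the $w^i$ are the primitive generators of the rays of a cone of the subdivision containing $w$. The rays with $m(w^i)=0$ contribute nothing to $m(w)$, and they contribute a nonnegative amount to $\ell(w)$. Consequently
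\[
\nu(E)\geq\frac{\sum\lambda_i\ell(w^i)}{\sum\lambda_im(w^i)}\geq\min\{\nu(E_{w^i}):m(w^i)>0\}.
\]

There are finitely many charts and finitely many rays. We have thus found a finite set $\mathcal{D}$ of divisors with the following property: for every $E$ with $\sigma(E)\geq s_1$, there is $D\in\mathcal{D}$ such that $\nu(E)\geq\nu(D)$. The proposition holds for any $s$ that is at least $s_1$ and at least the slope of every member of $\mathcal{D}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_2}]
Choose $s$ as in Proposition \ref{bounded_slope}. By Proposition \ref{lower_bound}, any integer $N>s$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_3}]
Suppose that $\fa_1,\fa_2,\ldots$ are ideals generated by power series with coefficients in $S$, and that
\[
0<\lct(\fa_1)<\lct(\fa_2)<\cdots.
\]
As $S$ is finite, for each $N$ there are only finitely many possibilities for the ideal $\fa_i+\fm^N$. After passing to a diagonal subsequence, we may assume that, for every $N$, this ideal takes a constant value $\fc_N$ for all large $i$. Then $\fc_{N+1}+\fm^N=\fc_N$. Since $R$ is complete, the ideal $\fa:=\bigcap_N\fc_N$ satisfies $\fa+\fm^N=\fc_N$ for all $N$.

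The sequence of thresholds is increasing, and $\fa_i\subseteq\fc_N$ for large $i$. So
\[
\lct(\fa_i)\leq\lct(\fa+\fm^N)\qquad\text{for all }i\text{ and }N.
\]
This rules out $\fa=0$, because $\lct(\fm^N)=n/N$ tends to $0$. By (\ref{limit}) we get $\lct(\fa_i)\leq\lct(\fa)$ for all $i$. These inequalities are strict, since the sequence is strictly increasing.

Finally, choose $N$ for $\fa$ as in Theorem \ref{main_2}. For large $i$ we have $\fa_i+\fm^N=\fa+\fm^N$, and hence $\lct(\fa_i)\geq\lct(\fa)$. This is a contradiction.
\end{proof}

\begin{remark}
The same proofs give Theorems \ref{main_2} and \ref{main_3} in any dimension $n$ for which the two statements in \ref{resolution} hold in dimension at most $n-1$. To allow arbitrary coefficients, one would also have to control how the threshold varies in algebraic families of ideals containing a fixed power of $\fm$. The finiteness of $S$ is what lets us avoid this question, and we leave it open.
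\end{remark}

\end{document}
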